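\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\BQ}{\mathbb Q}\newcommand{\BZ}{\mathbb Z}\newcommand{\BC}{\mathbb C}
\newcommand{\CO}{\mathcal O}\newcommand{\CS}{\mathcal S}\newcommand{\CM}{\mathcal M}
\newcommand{\fa}{\mathfrak a}\newcommand{\fp}{\mathfrak p}\newcommand{\fX}{\mathfrak X}
\newcommand{\wh}{\widehat}\newcommand{\ov}{\overline}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Vol}{Vol}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\Res}{Res}
\font\cyr=wncyr10 \newcommand{\Sha}{\hbox{\cyr X}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
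\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Gross--Zagier formula for cube sum curves]{Gross--Zagier formula for all cube sum curves of root number $-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yin proved an explicit Gross--Zagier formula for $E_n:y^2=x^3+n^2/4$ when $n=p$ or $p^2$ with $p\equiv4,7\bmod 9$ prime. We prove such a formula for every cube-free $n$ of root number $-1$, which includes the $8$ case of Sylvester's conjecture. It follows from a formula for all elliptic curves over $\BQ$ of root number $-1$ with complex multiplication by a maximal order. The point comes from one CM value of an explicit series, and the formula contains no auxiliary $L$-value and no modular degree.
\end{abstract}
\maketitle

\section{Introduction}
For a cube-free integer $n\ge1$, the curve $x^3+y^3=n$ is isogenous over $\BQ$ to $E_n:y^2=x^3+n^2/4$. Sylvester's conjecture asks for a point of infinite order on $E_p$ when $p\equiv4,7,8\bmod9$ is prime. The $4,7$ cases were announced by Elkies, proved by Dasgupta and Voight \cite{DV} when $3$ is not a cube modulo $p$, and proved in full by Yin \cite{Y1}. Burungale and Tian \cite{BT} proved the $8$ case.

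These proofs use CM points whose heights involve $L'(E_p,1)$ multiplied by a second central value. This value is $L(E_{3p^2},1)$ for the points of \cite{DV}, see \cite{HSY}. It is $L(E_{\ell p^2},1)$ for an auxiliary prime $\ell$ in \cite{BT}. For Yin's point $P$ it is the constant $L(E_1,1)$, and in \cite{Y2} he obtained
\begin{equation}\label{yin}
\frac{L'(E_n,1)}{\Omega_n}=2^{\delta(n)}\,\hat h(P)
\end{equation}
for $n=p,p^2$ with $p\equiv4,7\bmod9$. Here $\Omega_n$ is the real N\'eron period and $\hat h$ is the N\'eron--Tate height, normalized as in the BSD conjecture over $\BQ$. We put $\delta(n)=-1$ if $n\equiv\pm2\bmod9$ and $\delta(n)=0$ otherwise. Yin's construction needs $p$ to split in $\BQ(\sqrt{-3})$. In this paper we extend \eqref{yin} to every $n$ of root number $-1$.

Our point can be described for any curve $E:y^2=x^3+a_4x+a_6$ over $\BQ$ with complex multiplication by the maximal order $\CO$ of a field $K$. Every CM curve over $\BQ$ is $\BQ$-isogenous to one of these. Let $D$ be the discriminant of $K$, $\eta$ its quadratic character, $N$ the norm, and $w=\#\CO^\times$. Let $\Lambda=\Omega\CO$ be the period lattice of $dx/2y$, with area $\Vol(\Lambda)$. Put $\exp_E=(\wp_\Lambda,\frac12\wp'_\Lambda)$ and $e(x)=e^{2\pi ix}$.

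Let $\psi_E$ be the Hecke character of $E$ and $m$ the least positive integer in its conductor. Then $D\mid m$. Put $\kappa=2\pi m/\sqrt{|D|}$ and
\[U(\alpha)g(z)=e^{-\kappa\bar\alpha z-\kappa|\alpha|^2/2}\,g(z+\alpha)\qquad(\alpha\in K).\]
The entire functions with $U(\alpha)g=(-1)^{mN\alpha}g$ for all $\alpha\in\CO$ form a space $V_m$ of dimension $m$. Let $\pair{g,h}$ be the mean value of $g\bar he^{-\kappa|z|^2}$ over $\BC$. We call $g$ \emph{rational} if its Taylor coefficients in the variable $\Omega z$ lie in $K$. We call a linear form rational if it maps rational vectors into $K$. Consider the linear conditions on $h\in V_m$
\begin{equation}\label{eigen}
h(\zeta z)=\zeta^{-1}h(z),\qquad \pair{h(az/\bar a),g}=a^{-1}\pair{h,g},
\end{equation}
for all $\zeta\in\CO^\times$, all $g\in V_m$, and all $a=\psi_E(\fp)$ with $\fp\nmid m$ a split prime. We integrate the weight two form $\sum_\alpha\pair{U(\alpha)g,h}\,\bar\alpha\,e(\tau N\alpha)$ against $2\pi i\,d\tau$, from $i\infty$ to the CM point $\tau_0=im/(2\sqrt{|D|})$. This gives
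\[z(g,h)=\sum_{0\ne\alpha\in m^{-1}\CO}\frac{\pair{U(\alpha)g,h}}{\alpha}\,e^{-\kappa|\alpha|^2/2}.\]

\begin{theorem}\label{A}
Suppose that $E$ has root number $-1$. The solutions of \eqref{eigen} form a line, and this line contains $h\neq0$ with $\pair{\cdot,h}$ rational. For such an $h$ and any rational $g\in V_m$ with $g(0)=1$, the point $\exp_E z(g,h)$ is algebraic. Its class $Q(h)$ modulo torsion is independent of $g$ and lies in $E(K)\otimes\BQ$, and
\[L'(E,1)=\frac{2\Vol(\Lambda)}{\pi w^2m\,\pair{h,h}}\prod_{p\mid m}\Big(1-\frac{\eta(p)}p\Big)\cdot\hat h(Q(h)).\]
\end{theorem}

For $c\in\BC$ we put $Q(ch)=\bar c\,Q(h)\in E(K)\otimes_\CO\BC$. For $E=E_n$ we have $m=3\prod_{p\mid n}p$, and one may take $g=(-\sigma_\Lambda)^m\wp_\Lambda^{(m-2)}/(m-1)!$ evaluated at $\Omega z$. Let $k$ be the number of primes dividing $n$. Let $h_n$ be the solution of \eqref{eigen}, unique up to sign, such that $i^kh_n$ is real on the real axis and
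\[\pair{h_n,h_n}=\frac{2^{-\delta(n)}\,\Omega_n}{36\sqrt3\,\pi m}\prod_{p\mid n}\Big(1-\frac{\eta(p)}p\Big).\]
This norm is chosen to match the constant in \eqref{yin}. The next theorem shows that the resulting point is rational.

\begin{theorem}\label{B}
Let $n$ be any cube-free positive integer such that $E_n$ has root number $-1$. Then $P_n=Q(h_n)$ lies in $E_n(K)\otimes\BQ$ and
\[\frac{L'(E_n,1)}{\Omega_n}=2^{\delta(n)}\,\hat h(P_n).\]
If $L'(E_n,1)\ne0$, then $\pair{\cdot,h_n}$ is rational, so $P_n$ is the class of $\exp_{E_n}z(g,h_n)$.
\end{theorem}

By \cite{BT}, the last assertion applies to $n=p,p^2$ with $p\equiv8\bmod9$. When all prime factors of $n$ split, we also obtain a closed form that needs no eigenvector. Let $\omega=e(1/3)$.

\begin{theorem}\label{C}
Let $n\equiv4,7\bmod9$ be cube-free with all prime factors $\equiv1\bmod3$. Write $n=\nu\bar\nu$ with $\nu\equiv1\bmod3$ prime to $\bar\nu$. Choose $r\in\BZ$ with $r\equiv2\bmod3$ and $-r\equiv\omega$ modulo each prime factor of $\nu$. Put
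\[f_\nu(\tau)=\sum_{\alpha\in1+3\CO}\ov{\Big(\frac\alpha\nu\Big)}_3\,\alpha\,e(\tau N\alpha),\qquad\tau_r=\frac{-1}{3(\omega+r)}.\]
Then $P=\exp_{E_n}\big(2\pi i\,\nu^{-1/3}\int_{i\infty}^{\tau_r}f_\nu\,d\tau\big)$ is algebraic, its class lies in $E_n(K)\otimes\BQ$, and \eqref{yin} holds.
\end{theorem}

For $n=p,p^2$ this recovers the main theorem of \cite{Y2}, which we do not use.\footnote{We take $(\alpha/\varpi)_3\equiv\alpha^{(N\varpi-1)/3}\bmod\varpi$. The congruence printed in \cite{Y2} is $-r\equiv\omega^2\bmod\varpi$. With our conventions that root belongs to the conjugate form $f_{\bar\nu}$.} All our points are taken in $E(K)\otimes\BQ$, and we do not bound their denominators. The full BSD formula in rank at most one has been announced in \cite{OA}. That formula does not give an analytic expression for a point, and we do not use it.

The main new step is to use a weight two theta series that is not a Hecke eigenform. It depends on two theta functions $g,h$, and we show that its CM point factors as $g(0)Q(h)$. The second central value in the formula of Yuan, Zhang and Zhang \cite{YZZ} then accounts exactly for the factor $g(0)$, and it cancels.

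Several ingredients are due to others. Eigenfunctions as in \eqref{eigen} go back to Shintani; see \cite{MS,Fi}. Theorem \ref{A} is a derivative analogue of the central value formulas of Rodriguez Villegas and Zagier \cite{RVZ} and of Yang \cite{Ya}, and we use Yang's formula. Auxiliary CM forms were used by Bertolini, Darmon and Prasanna \cite{BDP} to reprove Rubin's $p$-adic formula. Our proof of the factorization adapts the pole comparison for Appell--Lerch sums found in \cite{Zw}.

Section 2 constructs the points and proves the factorization. Section 3 proves the three theorems, granting the local results that are established in Section 4.

\section{CM points}
From now on $m$ is any positive rational number unless we say otherwise, and $\kappa,U,\tau_0$ are defined from it as above. The field $K$ has class number one, so $\wh K^\times=K^\times\wh\CO^\times$, and it has a single ramified prime $q$. We extend $e$ from $\BQ$ to $\wh\BQ$ by continuity. We write $K^1$ for the norm one group and put $[x,y]=(x\bar y-\bar xy)/\sqrt D$.

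\subsection{Theta functions}
We have $U(\alpha)U(\beta)=e(-m[\alpha,\beta]/2)\,U(\alpha+\beta)$. Let $V$, resp.\ $V'$, be the space of entire, resp.\ meromorphic, functions fixed by $U(\fa)$ for some lattice $\fa\subset K$. On both spaces $U$ extends to $\wh K$ by continuity.

Take $\fa=M\CO$ with $M$ sufficiently divisible, and let $\fa^*=\{x:m[x,\fa]\subset\BZ\}$. The fixed space $V^\fa$ has dimension $d=mM^2$ and is irreducible under $U(\fa^*)$, and $[\fa^*:\fa]=d^2$; see \cite{Mu}. Thus $V=\bigotimes V_p$ is the Heisenberg representation of $\wh K$. The coefficients
\[\phi_{g,h}(x)=\pair{U(x)g,h}\]
identify $V\otimes\ov V$ with the Schwartz space $\CS(\wh K)$. For the measure with $\Vol(\wh\CO)=1$ we have
\begin{equation}\label{schur}
\pair{\phi_{g,h},\phi_{g',h'}}=m\,\pair{g,g'}\ov{\pair{h,h'}}.
\end{equation}

\begin{lemma}\label{poisson}
$\sum_{\alpha\in K}\phi_{g,h}(\alpha)e^{-\kappa|\alpha|^2/2}=g(0)\ov{h(0)}$.
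\end{lemma}
\begin{proof}
Let $g,h\in V^\fa$ and $v=\sum_{\beta\in\fa}U(\beta)1$. Unfolding gives $\pair{h,v}=h(0)/d$. By Schur's lemma,
\[\sum_{\alpha\in\fa^*/\fa}\pair{U(\alpha)g,h}\,U(-\alpha)v=d\pair{v,h}\,g=\ov{h(0)}\,g.\]
Now evaluate at $z=0$.
\end{proof}

An element $\sigma\in\Aut(\BC/K)$ acts on the torsion of $E$ by some $s_\sigma\in\wh\CO^\times$, and on roots of unity by $Ns_\sigma$. Put $u=\Omega z$. The normalized theta function $\vartheta(z)=e^{-s_2(\Lambda)u^2/2}\sigma_\Lambda(u)$ lies in $K[[u]]$, because the weight two Eisenstein number $s_2(\Lambda)$ lies in $K$ \cite{GS}. The elements of $V'$ are the functions $\vartheta(z/M)^{mM^2}\,j(\exp_E(u/M))$ with $j\in\BC(E)$. Hence $\sigma$ acts on $V'$ and on $V$ through the Laurent coefficients in $u$, and each $V^\fa$ is spanned by rational vectors.

\begin{lemma}\label{galois}
$\sigma U(x)\sigma^{-1}=U(s_\sigma x)$ on $V'$ for all $x\in\wh K$.
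\end{lemma}
\begin{proof}
The space $V'$ is a line over the field of all functions $j(\exp_E(u/M))$. Both operators are semilinear for translation by $s_\sigma x$, and both map $V$ onto $V$. So they differ by a constant $c(x)$. Since $[sx,sy]=Ns\,[x,y]$, the function $c$ is a character of $\wh K$. Conjugation by $z\mapsto-z$ shows that $c$ is even. Hence $c=1$.
\end{proof}

\subsection{The Weil representation}
Pairs $(\gamma,s)\in\GL_2(\wh\BQ)\times\wh K^\times$ with $\det\gamma=Ns$ act unitarily on $\CS(\wh K)$ by the Weil representation $\rho$ \cite[\S1]{JL}. The Weyl element acts by a multiple of the Fourier transform, and
\begin{gather*}
\rho\big(\mat1b01,1\big)\phi(x)=e(-bNx)\phi(x),\qquad
\rho(\diag(a,a^{-1}),1)\phi(x)=\eta(a)|a|_f\,\phi(ax),\\
\rho(\diag(1,Ns),s)\phi(x)=|Ns|_f^{-1/2}\phi(x/s).
\end{gather*}
Put $H(x,y)\phi(v)=e(-\mathrm{Tr}\,\bar y(v+x/2))\,\phi(v+x)$. Then $\rho(\gamma,s)$ conjugates $H(x,y)$ to $H(s\,(x,y)\gamma^{-1})$.

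For $j=1,2$ let $\theta^j_\phi(\tau)=\sum_{\alpha\in K}\phi(\alpha)\bar\alpha^{j-1}e(\tau N\alpha)$. If $\gamma\in\GL_2(\BQ)$ has bottom row $(c,d)$ and $\det\gamma=Na$ with $a\in K^\times$, then
\begin{equation}\label{auto}
\theta^j_{\rho(\gamma,a)\phi}(\gamma\tau)=(\bar a/|a|)^{j-1}(\det\gamma)^{-j/2}(c\tau+d)^j\,\theta^j_\phi(\tau).
\end{equation}
Define $\iota:K\to M_2(\BQ)$ by $\iota(a)\binom{\tau_0}1=a\binom{\tau_0}1$. For $t\in\wh K^\times$ put
\[\rho_1(t)=\rho(\iota(t),\bar t),\qquad\rho_2(t)=\rho(\iota(t),t).\]

\begin{lemma}\label{T}
There is a unitary representation $T=\bigotimes T_p$ of $\wh K^\times$ on $V$ with
\[\rho_1(t)\phi_{g,h}=\phi_{T(t)g,h},\quad\rho_2(t)\phi_{g,h}=\phi_{g,T(t)^{-1}h},\quad T(t)U(x)T(t)^{-1}=U(x\bar t/t).\]
The subgroup $\wh\BQ^\times$ acts by $\eta$, and $T(a)g(z)=(a/|a|)\,g(az/\bar a)$ for $a\in K^\times$.
\end{lemma}
\begin{proof}
Directly, $\phi_{U(x)g,h}=H(x,\tau_0x)\phi_{g,h}$ and $\phi_{g,U(-x)h}=H(x,-\tau_0x)\phi_{g,h}$. The rows $(1,\tau_0)$ and $(1,-\tau_0)$ are eigenvectors of $\iota(t)$ with eigenvalues $t$ and $\bar t$. So $\rho_1(t)$ commutes with the Heisenberg action on $h$. By Schur's lemma it has the form $T(t)\otimes1$, and the third formula follows. The second follows from $\rho_2(t)=\rho(1,t/\bar t)\rho_1(t)$. The action of $\wh\BQ^\times$ is read off from the formulas for $\rho$.

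By Schur's lemma again, $T(a)g(z)=c\,g(az/\bar a)$ for a constant $c$. Lemma \ref{poisson} says that $\theta^1_{\phi_{g,h}}(\tau_0)=g(0)\ov{h(0)}$. So \eqref{auto} gives $c=a/|a|$.
\end{proof}

\subsection{Modular parametrizations}
Let $\CM=E(\ov\BQ)\otimes_\CO\BC$, with $\hat h$ extended as a Hermitian form. Suppose that $2\pi if\,d\tau=\sum c_j\Phi_j^*dz$, where the $\Phi_j$ are maps from a modular curve to $E$ with $\Phi_j(\infty)=0$. We put $P(f)=\sum\Phi_j(\tau_0)\otimes c_j\in\CM$. This is well defined, since $\Hom(J,E)\otimes_\CO\BC$ injects into the differentials of any abelian variety $J$.

Call $\phi\in\CS(\wh K)$ \emph{rational} if $\sigma(\phi(x))=\phi(s_\sigma x)$ for all $\sigma$ and $x$. Such functions span $\CS(\wh K)$ by Galois descent. By Lemma \ref{galois}, $\phi_{g,h}$ is rational whenever $g$ and $\pair{\cdot,h}$ are. Put
\[F_\phi(\tau)=2\pi i\int_{i\infty}^\tau\theta^2_\phi\,d\tau=\sum_{\alpha\ne0}\phi(\alpha)\alpha^{-1}e(\tau N\alpha).\]

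\begin{prop}\label{points}
The element $P(\phi):=P(\theta^2_\phi)$ is defined for every $\phi$, and
\begin{equation}\label{equiv}
P(\rho_2(a)\phi)=(\bar a/|a|)\,P(\phi)\qquad(a\in K^\times).
\end{equation}
If $\phi$ is rational, then $\exp_EF_\phi(\tau_0)$ is an algebraic point that represents $P(\phi)$, and $\sigma P(\phi)=P(\rho_2(s_\sigma)^{-1}\phi)$.
\end{prop}
\begin{proof}
Let $\phi$ be rational and $b\in\BQ$. The function $\phi'(x)=\phi(x)e(bNx)$ is rational, and is periodic under some $M\CO$. By the Mellin transform, the value of $F_\phi$ at the cusp $b$ is
\[\sum_{\alpha\neq0}\phi'(\alpha)\alpha^{-1}|\alpha|^{-s}\Big|_{s=0}=\frac\Omega M\sum_{\alpha\bmod M\CO}\phi'(\alpha)E_1^*(\Omega\alpha/M,\Lambda).\]
The weight one Eisenstein series $E_1^*$ is Galois equivariant on the torsion of $E$ \cite{GS}. So this value lies in $K\Omega$, and therefore so do all periods of $F_\phi$. After multiplying $\phi$ by an integer, $\Phi=\exp_E\circ F_\phi$ is a morphism from a modular curve to $E$. It is defined over $\ov\BQ$ and sends cusps to torsion points. This shows that $P(\phi)$ is defined for every $\phi$, and \eqref{equiv} follows from \eqref{auto}.

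Let $s=s_\sigma$. Shimura reciprocity \cite[Theorem 6.31]{Sh1} gives $\sigma(\Phi(\tau_0))=\Phi^\sigma(\gamma\tau_0)$. Here $\sigma$ acts on the Fourier coefficients of $\Phi$, and $\gamma\in\SL_2(\BQ)$ is close to $\diag(1,Ns)^{-1}\iota(s)$. The map $\Phi^\sigma$ belongs to the function $\phi(sx)=\rho(\diag(1,Ns),s)^{-1}\phi(x)$. Now \eqref{auto} gives the last assertion.
\end{proof}

\begin{prop}\label{factor}
There is an antilinear map $Q:V\to\CM$ such that
\[P(\phi_{g,h})=g(0)\,Q(h)\qquad\text{for all }g,h\in V.\]
\end{prop}
\begin{proof}
We must show that $P(\phi_{g,h})=0$ when $g(0)=0$. By linearity we may assume that $g,h\in V^\fa$ and that $g$ and $\ell=\pair{\cdot,h}$ are rational. For $v\in V^\fa$ put
\[\mathcal Av=\sum_{\alpha\in\fa^*}\ell(U(\alpha)v)\;U(-\alpha)\frac1{\Omega z}
=\sum_{\alpha\in\fa^*}\ell(U(\alpha)v)\,\frac{e^{\kappa\bar\alpha z-\kappa|\alpha|^2/2}}{\Omega(z-\alpha)}.\]
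The series converges and has at most simple poles, all on $\fa^*$. Shifting $\alpha$ shows that $\mathcal A$ commutes with $U(\fa^*)$. In particular $\mathcal Av\in V'$. Near $0$,
\[\mathcal Av=\frac{\ell(v)}{\Omega z}-\frac{F_{\phi_{v,h}}(\tau_0)}\Omega+O(z).\]

By Lemma \ref{galois}, the map $\mathcal B=\sigma\mathcal A\sigma^{-1}-\mathcal A$ also commutes with $U(\fa^*)$. Since $\ell$ is rational, no $\mathcal Bv$ has a pole at $0$. By equivariance, no $\mathcal Bv$ has any pole. So $\mathcal B$ is an endomorphism of the irreducible module $V^\fa$, hence a scalar. In particular $(\mathcal Bg)(0)=0$.

As $g$ is rational, this says that $F_{\phi_{g,h}}(\tau_0)/\Omega$ is fixed by every $\sigma\in\Aut(\BC/K)$. So it lies in $K$, and $\exp_EF_{\phi_{g,h}}(\tau_0)$ is a torsion point.
\end{proof}

\section{Explicit Gross--Zagier formula}
Let $\fX$ be the set of characters $\mu$ of $\wh K^\times$ with $\mu(a)=a/|a|$ on $K^\times$ and $\mu=\eta$ on $\wh\BQ^\times$. These are the finite parts of the self-dual unitary Hecke characters of weight one. We write $\epsilon(\mu)$ for the root number. All $L$-functions are taken without archimedean factors. The unitarization of $\psi_E$ is an element $\lambda_E\in\fX$. It satisfies $L(s-\frac12,\lambda_E)=L(E,s)$, and $\lambda_E(s_\sigma)=1$ for all $\sigma$.

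We identify $K_p^\times/\BQ_p^\times$ with $K_p^1$ by $t\mapsto\bar t/t$, and give its maximal compact subgroup volume $1$. Compact adelic quotients have volume $1$. The probability measure on $K^1\backslash\wh K^1$ is then induced by $w$ times the product of the local measures. The letter $S$ denotes a sufficiently large finite set of primes, and
\[I_S(g,\mu)=\int_{K_S^\times/\BQ_S^\times}\pair{T(t)g,g}\,\bar\mu(t)\,dt.\]
We call $h\in V$ a \emph{test vector} for $\lambda\in\fX$ if $h\neq0$, if $T(t)h=\bar\lambda(t)h$ for $t\in\wh\CO^\times$, and if
\begin{equation}\label{test}
I_S(h,\bar\lambda)=\pair{h,h}\prod_{p\in S,\ \lambda_p\text{ unramified}}\frac{L_p(\frac12,\lambda)}{L_p(1,\eta)}.
\end{equation}

\subsection{The formula of Yuan, Zhang and Zhang}
Let $\pi$ be a cuspidal representation of weight two. We realize it on holomorphic forms $f(\tau,\gamma)$ with $\gamma\in\GL_2(\wh\BQ)$. Write $f(\tau,\diag(1,u))=\sum_{y\in\BQ_{>0}}a(y,u)e(y\tau)$, and put
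\[\pair{f,f'}=\Res_{s=2}\int_{\wh\BZ^\times}\sum_ya(y,u)\ov{a'(y,u)}\,y^{-s}\,du.\]
By the Rankin--Selberg method, this is an absolute constant times the Petersson product for the probability measure.

Let $A/\BQ$ be the simple abelian variety attached to $\pi$, and fix a polarization. It gives a Hermitian height $\|\cdot\|^2$ on $A(\ov\BQ)\otimes\BC$. It also gives a norm on differentials, which we normalize to be $\frac i2\int\beta\wedge\bar\beta$ in the case of a Jacobian. There is an eigendifferential $\beta$ for $\mathrm{End}_\BQ^0(A)$ such that every $f\in\pi$ can be written as
\[2\pi if\,d\tau=\sum c_j\,u_j^*\beta.\]
Here the $u_j$ are maps over $\BQ$ from adelic modular curves to $A$ that send cusps to torsion points \cite[\S3.2]{YZZ}. Let $\mathbf e\in\mathrm{End}^0_\BQ(A)\otimes\BC$ be the idempotent of $\beta$. Let $\chi$ be a character of $K^\times\backslash\wh K^\times$ whose restriction to $\wh\BQ^\times$ is inverse to the central character of $\pi$. Put
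\[y_\chi(f)=\int_{K^\times\backslash\wh K^\times}\mathbf e\sum_ju_j([\tau_0,\iota(t)])\otimes c_j\chi(t)\,dt,\qquad
Z_S=\int_{K_S^\times/\BQ_S^\times}\pair{\pi(\iota(t))f,f}\chi(t)\,dt.\]

\begin{prop}\label{YZZ}
If $Z_S\ne0$, then $L(s,\pi,\chi)$ has root number $-1$ and
\[\|\beta\|^2\,\|y_\chi(f)\|^2=\frac{\pi w}4\cdot\frac{\zeta^S(2)\,L^{S\prime}(\frac12,\pi,\chi)}{L^S(1,\eta)L^S(1,\pi,\mathrm{ad})}\,Z_S.\]
\end{prop}
\begin{proof}
A nonzero toric functional exists on every $\pi_p$. By the theorem of Tunnell and Saito, the root number is $-1$ and the quaternion algebra of \cite{YZZ} is split at all finite places.

Theorem 1.2 of \cite{YZZ} expresses the height of the Heegner cycle as $\zeta(2)L'(\frac12,\pi,\chi)/(4L(1,\eta)^2L(1,\pi,\mathrm{ad}))$, with completed $L$-functions, times the product of the normalized local toric integrals. The invariant pairing used there sends $u_j$ to an absolute constant times $\pair{u_j^*\beta,u_j^*\beta}/\|\beta\|^2$. The measures and the archimedean factors do not depend on $\pi$ or $\chi$. So our formula holds with some constant $C$, depending only on $K$, in place of $\pi w/4$. By conjugation it holds with the same $C$ at every CM point of $K$.

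To find $C$, take a split prime $\ell>71$ and a Heegner point $x$ of discriminant $D$ on $X_0(\ell)$. The class of $(x)-(\infty)$ is not torsion \cite{Ba}. So its component $y_f$ is nonzero for some normalized newform $f$. Take $\chi=1$. The classical formula (\cite[I.6.3]{GZ}; see \cite{CST} for even $D$) is
\[L'(\tfrac12,\pi,1)=\frac{8\pi^2(f,f)_{\Gamma_0(\ell)}}{(w/2)^2\sqrt{|D|}}\cdot2\hat h(y_f).\]
So the left side of our formula is $w^2\sqrt{|D|}\,L'(\frac12,\pi,1)/16$.

On the right, $\pair{f,f}=L(1,\pi,\mathrm{ad})\zeta(2)^{-1}(1+\ell^{-1})^{-1}$. Divide each local integral of a unit vector by $\zeta_p(2)L_p(\frac12,\pi,1)/(L_p(1,\eta)L_p(1,\pi,\mathrm{ad}))$. At $q$ the integral is $\frac12(1+a_q/(q+1))$, and the quotient is $\frac12$. At $\ell$ the Kirillov model gives the integral $(1-a_\ell/\ell)^{-2}\zeta_\ell(2)^{-1}$, and the quotient is $1+\ell^{-1}$. So the right side is $C\,L'(\frac12,\pi,1)/(2L(1,\eta))$. Since $L(1,\eta)=2\pi/(w\sqrt{|D|})$, we get $C=\pi w/4$.
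\end{proof}

\subsection{Heegner cycles}
Let $\lambda,\mu\in\fX$. Choose a character $\xi$ of $\wh K^\times$ with $\xi(a)=a/|a|$ on $K^\times$ and $\xi(t/\bar t)=\lambda\mu(t)$. This is possible because the two conditions agree on $K^1$. Let $\pi$ be the weight two representation induced from $\xi$, and let $\chi=\lambda\xi^{-1}$. The central character of $\pi$ is $\xi\eta$, and $\chi(t)\xi(\bar t)=\bar\mu(t)$. Hence
\begin{equation}\label{Lfac}
L(s,\pi,\chi)=L(s,\lambda)L(s,\mu),\qquad L(s,\pi,\mathrm{ad})=L(s,\eta)L(s,\lambda\mu).
\end{equation}
For $\phi\in\CS(\wh K)$ and $\det\gamma\in N\wh K^\times$ put
\[f_\phi(\tau,\gamma)=\int_{K^1\backslash\{s\,:\,Ns=\det\gamma\}}\xi(s)\,\theta^2_{\rho(\gamma,s)\phi}(\tau)\,ds.\]
Extend $f_\phi$ by automorphy to the components with $\eta(\det\gamma)=1$, and by zero to the others. This is the usual theta lift of $\xi$, and it lies in $\pi$.

\begin{lemma}\label{cycle}
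Let $h$ be a test vector for $\lambda$, let $g\in V$, and let $f=f_{\phi_{g,h}}$. Put $g_\mu=\int_{K^\times\backslash\wh K^\times}\bar\mu(t)\,(T(t)g)(0)\,dt$. Then
\[\|\beta\|^2\|y_\chi(f)\|^2=\tfrac12\Vol(\Lambda)\,|g_\mu|^2\,\hat h(Q(h)).\]
\end{lemma}
\begin{proof}
Over $\ov\BQ$ the variety $A$ is isogenous to a power of $E$ \cite{Sh2}. A point $x\in A(\ov\BQ)$ therefore defines a linear map $P_x:H^0(A_\BC,\Omega^1)\to\CM$, by $p^*dz\mapsto p(x)$ for $p\in\Hom(A,E)$. Diagonalizing the polarization shows that $\|x\|^2=\Vol(\Lambda)\|P_x\|^2$, with the Hilbert--Schmidt norm. Extend $x\mapsto P_x$ linearly to $A(\ov\BQ)\otimes\BC$. Then
\[\|y\|^2=\tfrac12\Vol(\Lambda)\big(\|P_y\|^2+\|P_{\bar y}\|^2\big),\]
where the bar conjugates the coefficients.

Take $y=y_\chi(f)$. The eigenlines of $\mathrm{End}^0_\BQ(A)$ in the differentials are orthogonal. So $P_y$ vanishes on $\beta^\perp$, and $P_{\bar y}$ vanishes on $\beta'^\perp$, where $\beta'$ is the conjugate of $\beta$ for the $\BQ$-structure. If $f'$ is the conjugate of $f$ in the same sense, then
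\[P_y(\beta)=\int\chi(t)P\big(f(\cdot,\iota(t))\big)dt,\qquad P_{\bar y}(\beta')=\int\bar\chi(t)P\big(f'(\cdot,\iota(t))\big)dt.\]
Complex conjugation acts on the components by $\det\gamma\mapsto-\det\gamma$. So $f'$ vanishes where $\eta(\det\gamma)=1$, and $P_{\bar y}=0$.

In the first integral insert the definition of $f$, and substitute $t=t_1t_2$ and $s=\bar t_1t_2$. We get
\[P_y(\beta)=\iint\bar\mu(t_1)\lambda(t_2)\,P\big(\rho_1(t_1)\rho_2(t_2)\phi_{g,h}\big)\,dt_1\,dt_2.\]
The integrand is independent of $t_2\in K^\times\wh\CO^\times$, by \eqref{equiv} and the choice of $h$. Proposition \ref{factor} now gives $P_y(\beta)=g_\mu Q(h)$.
\end{proof}

\subsection{Petersson products}
\begin{lemma}\label{pet}
For any $g,h\in V$ and $f=f_{\phi_{g,h}}$ we have
\[Z_S=\frac{w^2m}2\,L(1,\eta)\,\frac{L^S(1,\lambda\mu)}{\zeta^S(2)}\,I_S(g,\mu)\,I_S(h,\bar\lambda).\]
\end{lemma}
\begin{proof}
For factorizable $\phi$, unfolding gives $a(y,u)=w\sqrt y\prod_pa_p(y/u)$. Here $a_p$ vanishes on non-norms, and
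\[a_p(Nx)=\bar\xi(x)\int_{K^1_p}\xi(s)\phi_p(x/s)\,ds.\]
So $\pair{f_\phi,f_{\phi'}}$ is $w^2$ times the residue at $s=1$ of $\prod_p\int a_p\ov{a'_p}(y)\,|y|_p^s\,d^\times y$, where $\Vol(\BZ_p^\times)=1$.

For $p\notin S$ the factor is $\zeta_p(s)L_p(s,\eta)L_p(s,\lambda\mu)/\zeta_p(2s)$. For $p\in S$ its value at $s=1$ is
\[\frac{\zeta_p(1)L_p(1,\eta)}{[\BZ_p^\times:N\CO_p^\times]}\int_{K_p^1}\xi(s)\pair{\rho(1,s)\phi_p,\phi'_p}\,ds,\]
the constant being found by comparing the measures on $\CO_p^\times$. The index is $2$ for $p=q$ and $1$ otherwise. Hence for all $\phi,\phi'$,
\[\pair{f_\phi,f_{\phi'}}=\frac{w^2}2L(1,\eta)\frac{L^S(1,\lambda\mu)}{\zeta^S(2)}\int_{K^1_S}\xi(s)\pair{\rho(1,s)\phi,\phi'}\,ds.\]
Now use $\pi(\iota(t))f_\phi=\xi(t)f_{\rho_2(t)\phi}$, and substitute $s=\bar t_1/t_1$ and $t=t_1t_2$. The integrand becomes $\bar\mu(t_1)\lambda(t_2)\pair{\rho_1(t_1)\rho_2(t_2)\phi,\phi}$. Lemma \ref{T} and \eqref{schur} finish the proof.
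\end{proof}

Since $L(1,\lambda\mu)\ne0$, Proposition \ref{YZZ} and \eqref{Lfac} give
\begin{equation}\label{sign}
I_S(g,\mu)\,I_S(h,\bar\lambda)\ne0\quad\Longrightarrow\quad\epsilon(\mu)\epsilon(\lambda)=-1.
\end{equation}

\subsection{The auxiliary central value}
The next lemma is Yang's formula \cite{Ya}. We recall the proof in order to fix the constant.

\begin{lemma}\label{yang}
$|g_\mu|^2=\dfrac w2\cdot\dfrac{L^S(\frac12,\mu)}{L^S(1,\eta)}\,I_S(g,\mu)$.
\end{lemma}
\begin{proof}
By Lemmas \ref{poisson} and \ref{T},
\[\int_{K^1\backslash\wh K^1}\theta^1_{\rho(1,u)\rho_1(t)\phi_{g,g}}(\tau_0)\,du=\sum_{\mu\in\fX}\mu(t)|g_\mu|^2.\]
By the Siegel--Weil formula for a binary form \cite{KR}, the left side is one half of the weight one Eisenstein series at $s=0$. The group $\iota(K^\times)/\BQ^\times$ acts simply transitively on $\mathbb P^1(\BQ)$. So that series is $\sum_{a\in K^\times/\BQ^\times}(\bar a/|a|)\pair{T(at)g,g}$, with Hecke's convergence factor inserted.

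Integrate against $\bar\mu(t)$ and unfold. We get $w/2$ times a product of local integrals. Those outside $S$ equal $L_p(\frac12+s,\mu)/L_p(1+2s,\eta)$, by the computation in \S\ref{split}. Those in $S$ converge at $s=0$ and give $I_S(g,\mu)$.
\end{proof}

\subsection{The explicit formula}
\begin{theorem}\label{main}
If $h$ is a test vector for $\lambda\in\fX$, then
\[\Vol(\Lambda)\,\hat h(Q(h))=\frac{\pi w^2m}2\,\pair{h,h}\,L'(\tfrac12,\lambda)\prod_{\lambda_p\text{ ramified}}L_p(1,\eta).\]
\end{theorem}
\begin{proof}
Choose $g$ with $g(0)\neq0$. Since $g(0)=\sum_\mu g_\mu$, some $g_\mu$ is nonzero. By Lemma \ref{yang}, $L(\frac12,\mu)$ and $I_S(g,\mu)$ are nonzero. So $Z_S\ne0$, and \eqref{sign} gives $L(\frac12,\lambda)=0$. Inserting \eqref{Lfac} and Lemmas \ref{cycle} and \ref{pet} into Proposition \ref{YZZ} gives
\[\Vol(\Lambda)|g_\mu|^2\hat h(Q(h))=\frac{\pi w^3m}4L(1,\eta)\cdot\frac{L^S(\frac12,\mu)I_S(g,\mu)}{L^S(1,\eta)}\cdot\frac{L^{S\prime}(\frac12,\lambda)I_S(h,\bar\lambda)}{L^S(1,\eta)}.\]
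The middle factor on the right is $2|g_\mu|^2/w$ by Lemma \ref{yang}. Cancel $|g_\mu|^2$ and apply \eqref{test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{line}, the solutions of \eqref{eigen} form a line spanned by a test vector $h$ for $\lambda_E$. The orthogonal projection onto $V_m$ is $\pr=\int_{\wh\CO}e(mNx/2)U(x)\,dx$. It commutes with every $\sigma$ by Lemma \ref{galois}. So the operators $g\mapsto g(\zeta z)$ and $g\mapsto\pr g(az/\bar a)$ on $V_m$ are defined over $K$.

These operators are normal by \eqref{shin}. Hence the line of $\pair{\cdot,h}$ is the joint eigenspace of their transposes for the eigenvalues $\zeta^{-1},a^{-1}\in K$. So we can scale $h$ to make $\pair{\cdot,h}$ rational. A rational $g\in V_m$ with $g(0)=1$ exists because $m\ge3$.

Now $\phi_{g,h}$ is rational and is fixed by every $\rho_2(s_\sigma)$, and $F_{\phi_{g,h}}(\tau_0)=z(g,h)$. The theorem follows from Propositions \ref{points} and \ref{factor} and Theorem \ref{main}.
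\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Here $w=6$ and $\Vol(\Lambda)=\Omega_n^2/(2\sqrt3)$, so the height formula follows from Theorem \ref{A}.

The involution $g\mapsto\ov{g(\bar z)}$ preserves $V_m$, rationality and \eqref{eigen}. So in Theorem \ref{A} we may take $g$ and $h$ fixed by it. Then $z(g,h)$ is real, and $Q(h)\in E_n(\BQ)\otimes\BQ$. Write $h_n=i^kc\,h$ with $c$ real. If $L'(E_n,1)=0$, then $P_n=0$. Otherwise it remains to prove that $i^kc\in K$.

In that case $E_n$ has rank one, and we claim that the analytic order of $\Sha(E_n)$ is a rational square. By Waldspurger's theorem there is a Heegner field $K'$ such that the quadratic twist $E'$ of $E_n$ has $L(E',1)\neq0$. The analytic order of $\Sha(E_n/K')$ is a rational square \cite[V.2]{GZ}. The Tate--Shafarevich groups of $E_n$, $E'$ and $E_n/K'$ are finite by Kolyvagin, and have square order by Cassels. The ratio of analytic to actual order for $E_n/K'$ is the product of the ratios for $E_n$ and $E'$ \cite{Mi}. The ratio is $1$ for $E'$, a CM curve of analytic rank zero \cite{BF}. This proves the claim.

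By Tate's algorithm the Tamagawa product of $E_n$ is $2^{-\delta(n)}3^k$; see also \cite{St}. So if $P_0$ generates $E_n(\BQ)$ modulo torsion, then $\hat h(P_n)/\hat h(P_0)\in3^k\BQ^{\times2}$. Hence $c^2\in3^k\BQ^{\times2}$, and $i^kc\in(\sqrt{-3})^k\BQ$.
\end{proof}

In the rank one case, the BSD formula for $E_n$ is therefore equivalent to
\[3P_n=\pm2^{-\delta(n)}(\sqrt{-3})^k\sqrt{\#\Sha(E_n)}\;P_0.\]

\begin{proof}[Proof of Theorem \ref{C}]
Put $m=1/(r^2-r+1)$. Then $\tau_r=x_r+\tau_0$ with $x_r=-m(2r-1)/6$. Let $\phi_\nu(x)=\nu^{-1/3}(x/\bar\nu)_3$ for $x\in1+3\wh\CO$, and $\phi_\nu(x)=0$ elsewhere. Put $\phi(x)=e(x_rNx)\phi_\nu(x)$. Then $P=\exp_{E_n}F_\phi(\tau_0)$.

The function $\frac16\sum_{\zeta^6=1}\zeta^{-1}\phi(\zeta x)$ has the same weight two series as $\phi$. It is rational by cubic reciprocity, since the Frobenius at a prime $a\equiv1\bmod3$ acts on the torsion of $E_n$ by $\ov{(n/a)}_3\,a$. So $P$ is algebraic and represents $P(\phi)$.

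Take $g,h$ as in Proposition \ref{closed}. The last assertions of Propositions \ref{points} and \ref{closed} show that the class of $P$ is fixed by every $\sigma$. We have $g(0)=g_{\lambda_{E_1}}$. Since $L(E_1,1)=\Omega_1/9$, Lemma \ref{yang} gives
\[|g(0)|^2/\pair{g,g}=3L(E_1,1)/L(1,\eta)=\sqrt3\,\Omega_1/\pi.\]
Also $\pair{\phi,\phi}=\frac19n^{-1/3}\prod_{p\mid n}(1-p^{-1})$ and $\Omega_n=n^{-1/3}\Omega_1$. Theorem \ref{main} and \eqref{schur} now give
\[\frac{\Omega_n^2}{2\sqrt3}\,\hat h(P)=18\pi\cdot\frac{\sqrt3\,\Omega_1}\pi\cdot\frac{2^{-\delta(n)}}{12}\cdot\frac{n^{-1/3}}9\,L'(E_n,1),\]
which is \eqref{yin}.
\end{proof}

\section{Local toric integrals}
The pair $(V_p,T_p)$ is defined as in Lemma \ref{T} for any $m\in\BQ_p^\times$. Replacing $m$ by $mb^2$ only rescales $K_p$, as one sees by conjugating with $\diag(b,b^{-1})$. In local statements, $\mu$ is a unitary character of $K_p^\times$ that restricts to $\eta$ on $\BQ_p^\times$.

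\subsection{Split primes and standard vectors}\label{split}
Let $p$ split, and write $x=(x_1,x_2)$ for $x\in K_p$. After a Fourier transform in $x_2$, the Weil representation acts on functions of a row $v\in\BQ_p^2$ by
\[\rho(\gamma,s)\phi(v)=|s_2/s_1|_p^{1/2}\,\phi(s_1^{-1}v\gamma).\]
The operators $H(x,y)$ become translations when $x_2=y_2=0$. They become multiplications by characters when $x_1=y_1=0$. Take coordinates along the two eigenlines of $\iota$, with eigenvalues $t_1$ and $t_2$ in that order. Then $\CS(K_p)=V_p\otimes\ov V_p$ is separation of variables. Thus $V_p=\CS(\BQ_p)$, with
\[T(t)v(y)=|t_1/t_2|_p^{1/2}\,v(t_1y/t_2).\]

For any prime $p$, we call a nonzero $v\in V_p$ \emph{$\mu$-standard} in the following cases.
\begin{itemize}
\item $p$ is not split, and $v$ is a $\mu$-eigenvector.
\item $p$ is split, $\mu$ is unramified, and $v$ is a multiple of the characteristic function of a fractional ideal.
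\item $p$ is split, $\mu$ is ramified, and $v$ is a $\mu$-eigenvector for $\CO_p^\times$ supported on one coset of $\BZ_p^\times$.
\end{itemize}
In the first and third cases, $\int\pair{T(t)v,v}\bar\mu(t)\,dt=\pair{v,v}$. In the second case the integral is $\pair{v,v}$ times the value at $s=0$ of
\[\sum_{j\in\BZ}p^{-|j|(\frac12+s)}\mu(p,1)^j=\frac{L_p(\frac12+s,\mu)}{L_p(1+2s,\eta)}.\]
The quotient on the right equals $1$ when $p$ is inert and $\mu$ is unramified. So a product of $\bar\lambda_p$-standard vectors is a test vector for $\lambda$.

\subsection{Non-split primes}
For any $p$ and nonzero $m\in D\BZ_p$, let $V_p^0$ be the space of $v$ with $U(x)v=e(mNx/2)v$ for all $x\in\CO_p$. Its dimension is $p^c$, where $c=\mathrm{ord}_p(m)$. It is stable under $\CO_p^\times$, and under $K_p^\times$ if $p$ is not split.

\begin{lemma}\label{level}
The group $(1+m\CO_p)\cap\CO_p^\times$ acts trivially on $V_p^0$.
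\end{lemma}
\begin{proof}
The sum of $\phi_{v,v}$ over an orthonormal basis of $V_p^0$ is $p^ce(mNx/2)1_{\CO_p}(x)$. It suffices to show that $\rho_1(t)$ fixes this function. Equivalently, $\rho(\iota_1(t),\bar t)$ must fix $1_{\CO_p}$, where $\iota_1$ is the embedding attached to $\tau_1=\tau_0-m/2$.

Since $-D\tau_1=m(D+\sqrt D)/2$, we can write $t=1+mu-Dv\tau_1$ with $u,v\in\BZ_p$. Then
\[\iota_1(t)=\begin{pmatrix}1+mu+mDv&m^2v(D-1)/4\\-Dv&1+mu\end{pmatrix}.\]
This matrix lies in $\GL_2(\BZ_p)$ and is upper unipotent modulo $D$. Such pairs fix $1_{\CO_p}$.
\end{proof}

The next two lemmas are forms of the known dichotomy for $U(1)$; see \cite{Ya,MS}. We prove them in our normalization.

\begin{lemma}\label{dich}
Let $p$ be non-split.
\begin{enumerate}
\item Each $\mu$ occurs at most once in $V_p$, and for at most one class of $m$ modulo $NK_p^\times$.
\item If $p$ is inert and $\mu$ has conductor $m\CO_p$, then $\mu$ occurs in $V_p^0$.
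\item If $p=q$, $m\in D\BZ_q$, and $\mu$ is trivial on $1+m\CO_q$, then exactly one of $\mu,\bar\mu$ occurs in $V_q^0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $v$ be a unit $\mu$-eigenvector. Then $\phi=\phi_{v,v}$ is $K_p^1$-invariant, and $(\rho_1(t)\phi)(0)=\mu(t)$. Put $\tau_*=\tau_0/m$, which is independent of $m$. For $t=mx+\tau_0$ with $x\in\BQ_p$, the matrix $\iota(t)$ has bottom row $(1,mx)$. The Bruhat decomposition gives
\[\mu(x+\tau_*)\,|N(x+\tau_*)|_p^{-1/2}=C\int_{K_p}\phi(y)\,e(-x\,mNy)\,dy,\]
with $C\neq0$ independent of $x$ and $v$. By Fourier inversion, $\mu$ determines the coset $mNK_p^\times$. For a given $m$ it also determines $\phi$, and hence the line of $v$.

(2) The case $c=0$ follows from Lemma \ref{level}. For $c\ge1$ there are $p^c+p^{c-1}$ characters $\mu$ trivial on $1+m\CO_p$. By (1), Lemma \ref{level} and a dimension count, each occurs in the space $V_p^0$ for $m$ or in the one for $m/p$. Those occurring for $m/p$ have smaller conductor.

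(3) There are $2q^c$ such characters, and $-1$ is not a norm at $q$. So each occurs in $V_q^0$ for exactly one of $m$ and $-m$. Complex conjugation conjugates $\rho$ by $\diag(-1,1)$. It therefore exchanges the representations $T_q$ for $m$ and $-m$.
\end{proof}

Let $m$ again be a positive rational number. We say that a character of $\wh K^\times$ \emph{occurs} if its component at every non-split $p$ occurs in $V_p$.

\begin{lemma}\label{root}
Let $\lambda\in\fX$. If $\bar\lambda$ occurs, then $\epsilon(\lambda)=-1$. If $\lambda$ occurs, then $\epsilon(\lambda)=1$.
\end{lemma}
\begin{proof}
Choose $g,\mu$ with $g_\mu\ne0$. By Lemma \ref{yang}, $\epsilon(\mu)=1$ and $I_S(g,\mu)\ne0$. The first claim follows from \eqref{sign}, with $h$ a product of standard vectors.

Suppose that $\lambda$ occurs. Choose a character $\alpha$ of $\wh K^\times/K^\times\wh\BQ^\times\cong\wh\CO^1/\CO^\times$ with $\alpha_p=\bar\lambda_p^2$ at all non-split $p$. This is possible because $\CO^\times$ embeds in $\CO_p^1$ at a split prime. Then $\ov{\lambda\alpha}$ occurs, so $\epsilon(\lambda\alpha)=-1$. Applying \eqref{sign} to standard vectors gives $\epsilon(\lambda)\epsilon(\lambda\alpha)=-1$.
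\end{proof}

\begin{prop}\label{line}
In the setting of Theorem \ref{A}, the solutions of \eqref{eigen} form a line spanned by a test vector for $\lambda=\lambda_E$.
\end{prop}
\begin{proof}
We have $V_m=\bigotimes V_p^0$. For split $p$, the space $V_p^0$ consists of the functions on $p^j\BZ_p/p^{j+c}\BZ_p$, for some $j$.

Let $a=\psi_E(\fp)$, with $\fp$ above a split prime $p\nmid m$. Let $a'\in\wh\CO^\times$ be $a$ away from $p$ and $1$ at $p$. By Lemma \ref{T} and \S\ref{split},
\begin{equation}\label{shin}
\pr h(az/\bar a)=a^{-1}T(a')h\qquad(h\in V_m).
\end{equation}
By Dirichlet's theorem, the elements $a'$ fill the kernel of $\lambda$ on $(\CO/m\CO)^\times$. This kernel and $\CO^\times$ generate $(\CO/m\CO)^\times$. By Lemma \ref{T}, the first condition in \eqref{eigen} says that $T(b)h=\bar\lambda(b)h$ when $b$ is a unit or a generator of the prime above $q$. So, by Lemma \ref{level}, \eqref{eigen} is equivalent to $T(t)h=\bar\lambda(t)h$ for all $t\in K_q^\times\wh\CO^\times$.

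This is a local condition. For $p\neq q$ the conductor of $\lambda_p$ is $m\CO_p$, and the solutions in $V_p^0$ form a line spanned by a standard vector. This is clear at split primes and is Lemma \ref{dich} at inert primes. That lemma also shows that $\lambda_p$ occurs at every inert prime. Since $\epsilon(\lambda)=-1$, Lemma \ref{root} shows that $\lambda_q$ does not occur. Hence $\bar\lambda_q$ occurs in $V_q^0$, exactly once.
\end{proof}

\subsection{The series $f_\nu$}
\begin{prop}\label{closed}
Let $m$ and $\phi$ be as in the proof of Theorem \ref{C}. There are a product $g$ of $\lambda_{E_1}$-standard vectors and a test vector $h$ for $\lambda_{E_n}$ such that
\[\pair{\phi_{g,h},\phi_{g,h}}=\frac{2^{-\delta(n)}}{12}\pair{\phi,\phi}\]
and $P(\rho_2(t)\phi)=P(\rho_2(t)\phi_{g,h})$ for all $t\in\wh\CO^\times$.
\end{prop}
\begin{proof}
The actions of $\rho_1,\rho_2$ on $\phi$ correspond to those on $\phi_\nu$ through the embedding attached to $\tau_r$. This embedding is
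\[\iota_r(\omega)=\begin{pmatrix}-r&-1/3\\3(r^2-r+1)&r-1\end{pmatrix},\]
and it maps $\CO_p$ into $M_2(\BZ_p)$ for $p\ne3$.

\emph{The primes $p\nmid3n$.} Here $\phi_{\nu,p}=1_{\CO_p}$, which is fixed by $\CO_p^\times$ under both actions. It gives a product of two unramified standard vectors. For inert $p$ this follows from Lemma \ref{dich}(1). For split $p$ it holds because $\BZ_p^2$ is the sum of its two eigenlines.

\emph{The primes $p\mid n$.} Let the index $1$ refer to the prime dividing $\bar\nu$, and let $\chi_p$ be the corresponding component of $(\cdot/\bar\nu)_3$. The partial Fourier transform of $\phi_{\nu,p}$ is $\chi_p(v_1)$ on $\BZ_p^\times\times\BZ_p$, and zero elsewhere. By the choice of $r$, the row $(0,1)$ spans the $t_1$-eigenline modulo $p$. So in eigencoordinates this function is a multiple of $1_{\BZ_p}(y_1)\cdot\chi_p(y_2)1_{\BZ_p^\times}(y_2)$. For $t\in\CO_p^\times$, the operator $\rho_2(t)$ multiplies it by $\chi_p(t_2/t_1)=\bar\lambda_{E_n}(t)$. Thus it is a product of standard vectors of the required kinds.

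\emph{The prime $3$.} Here $\mathrm{ord}_3(m)=-1$, and $\phi_3$ is a multiple of $1_{1+3\CO_3}$. The vectors fixed by $U(3\CO_3)$ form the space $V_3^0$ for the parameter $9m$. It has an orthonormal basis $e_0$, $e_\pm=U(\pm1)e_0$, where $e_0$ is fixed by $U(\sqrt{-3}\,\CO_3)$. The operator $U(1)$ permutes this basis cyclically.

By Lemma \ref{T}, the group $\CO_3^\times$ preserves each of the three lines. Moreover $T(\sqrt{-3})$ exchanges $e_+$ and $e_-$ up to a common scalar. So the eigenvectors of $T_3$ are $e_0$ and $(e_+\pm e_-)/\sqrt2$, and the last two have the same character on $\CO_3^\times$. By Lemma \ref{dich}(3), exactly one of the three characters is trivial on $\omega$. It must be that of $e_0$. Taking the trace of $U(x)U(-1)$ gives
\[1_{1+3\CO_3}=\frac13\sum_{v,v'}\pair{U(-1)v',v}\,\phi_{v,v'},\]
where $v,v'$ run over the three eigenvectors.

This writes $\phi$ as an orthogonal sum of terms $\phi_{g,h}$, each an eigenvector for $\rho_2(\wh\CO^\times)$. The elements $-1,\omega,\sqrt{-3}$ generate $K_3^\times/(1+3\CO_3)$. So by Lemma \ref{T} and \eqref{equiv}, $g(0)Q(h)$ vanishes unless $v$ belongs to $\lambda_{E_1,3}$ and $v'$ belongs to $\bar\lambda_{E_n,3}$. Both characters are present by Lemmas \ref{dich}(3) and \ref{root}, because $E_1$ and $E_n$ have root numbers $1$ and $-1$ \cite{BS}. We take the corresponding term.

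By cubic reciprocity, $\lambda_{E_n,3}(\omega)=\omega^{1-(n^2-1)/3}$ and $\lambda_{E_1,3}(\omega)=\omega$. Hence $v\ne e_0$, and $v'=e_0$ exactly when $n\equiv7\bmod9$. The chosen term carries the fraction $\frac13|\pair{U(-1)v',v}|^2$ of $\pair{\phi,\phi}$. This is $\frac16$ for $n\equiv7\bmod9$ and $\frac1{12}$ for $n\equiv4\bmod9$.
\end{proof}

\end{document}
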